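\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Torsion points of characteristic varieties]
{Torsion points of large order on the characteristic varieties of line arrangements}
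\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the complement of a complex line arrangement whose points have multiplicity at most $m$. We show that there is a constant $N(m)$, independent of the number of lines, with the following property. If a torsion character is nontrivial around every line and its order has no prime factor $\le N(m)$, then its first twisted cohomology group is pulled back from the base of a multinet pencil. In particular the dimension of this group is combinatorially determined. So is the irregularity of every abelian covering of the plane which is branched along the arrangement and whose degree has no small prime factor. The proof compares, along the lines of the arrangement, the holomorphic forms attached to the Galois conjugates of the character.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ lines in the complex projective plane $\PP^2$, with complement $M$. A rank one local system $\LL_\rho$ on $M$ is given by a point $\rho=(\rho_H)_{H\in\A}$ of the torus
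$$\T(M)=\Big\{\rho\in(\C^*)^{\A}~\Big|~\prod_H\rho_H=1\Big\}.$$
The first characteristic variety $\V_1(M)$ is the set of all $\rho$ with $H^1(M,\LL_\rho)\ne0$. It is a long-standing question whether this variety is determined by the intersection lattice of $\A$.

By Arapura \cite{A}, the positive dimensional components of $\V_1(M)$ are translated subtori coming from pencils of plane curves. Those passing through $1$ are combinatorially determined \cite{CS}, \cite{LY}, and Falk and Yuzvinsky \cite{FY} described them in terms of multinets. The difficulty lies in the torsion. Translated components were found by Suciu \cite{S} and Cohen \cite{C}. Dimca \cite{D} computed their torsion characters from the multiple fibers of the pencil, and left open whether his construction is combinatorial. Isolated points are less well understood, and for plane curve complements they need not come from a pencil at all \cite{ACL}.

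More is known when all the $\rho_H$ are equal, which is the case of the Milnor fiber. Then Libgober's divisibility theorem \cite{L1} shows that the order of $\rho\in\V_1(M)$ divides the multiplicity of some point of $\A$. Papadima and Suciu \cite{PS} computed $H^1(M,\LL_\rho)$ combinatorially when $\A$ has only double and triple points, and Xie, Yu and Zheng \cite{XYZ} recently proved that the order of $\rho$ is at most $5$ unless the lines are concurrent. For general $\rho$ there is no local restriction of this kind, since a triple point already has nontrivial local cohomology for characters of every large order.

Our aim is to show that the multiplicities control the torsion nevertheless. We call $\rho$ {\it totally ramified} if $\rho_H\neq1$ for all $H\in\A$. A multiple point $p$ of $\A$ is {\it resonant} for $\rho$ if $\prod_{H\ni p}\rho_H=1$.

\begin{thm}\label{main}
For every integer $m\ge2$ there is an integer $N(m)$ with the following property. Let $\A$ be any line arrangement, and let $\rho\in\V_1(M)$ be a totally ramified torsion character whose resonant points have multiplicity at most $m$.

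\medskip

\noindent (A) If no prime $\le N(m)$ divides the order of $\rho$, then $\rho$ lies on an irreducible component $W$ of $\V_1(M)$ such that $1\in W$ and
$$\dim H^1(M,\LL_\rho)=\dim W-1.$$

\noindent (B) If the order of $\rho$ exceeds $N(m)$ and is divisible by at most one prime $\le N(m)$, then $\rho$ is not an isolated point of $\V_1(M)$.
\end{thm}

For a single arrangement the existence of some such bound is not surprising, since $\V_1(M)$ has finitely many components. The point is that $N(m)$ depends neither on the number of lines nor on their equations, and that nothing is assumed about the non-resonant points. Claim (B) shows in particular that totally ramified isolated points of prime power order have order at most $N(m)$. The dependence on $m$ in (A) cannot be removed, see Example \ref{cohen}.

\begin{cor}\label{cor}
Assume that all points of $\A$ have multiplicity at most $m$.

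\medskip

\noindent (i) If $\rho$ is a totally ramified torsion character and no prime $\le N(m)$ divides its order, then $\dim H^1(M,\LL_\rho)$ is determined by $\rho$ and the intersection lattice of $\A$.

\medskip

\noindent (ii) Let $Y$ be a smooth projective model of the covering of $M$ given by an epimorphism $\alpha:H_1(M,\Z)\to A$, where $A$ is a finite group whose order has no prime factor $\le N(m)$. Then the irregularity of $Y$ is determined by $\alpha$ and the intersection lattice of $\A$.
\end{cor}

Claim (ii) applies to Hirzebruch's coverings \cite{H} of any prime exponent $\ell>N(m)$. We do not settle the general question about $\V_1(M)$. What is left open is listed in Remark \ref{open}.

In section 2 we attach holomorphic forms to at least half of the Galois conjugates of $\rho$, and we find their shape near a multiple point. Holomorphic forms on cyclic coverings are the usual tool in this subject, see \cite{L2}, \cite{ACL}, \cite{XYZ}.

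In section 3 we take the leading coefficients of these forms along one line. Because the branches through a multiple point are straight, these coefficients have gaps in their Taylor expansions. A count of the zeros of Wronskians then gives three inequalities. One of them is close in spirit to the use of inflection points by Pereira and Yuzvinsky \cite{PY}.

Section 4 is the main part of the paper. We average these inequalities over the Galois group and prove that $\rho$ takes a bounded number of distinct values $\rho_H$. The idea of comparing Hodge types over all Galois conjugates comes from the study of Fermat curves, see \cite{KR}. In the final section we construct the pencil and prove Theorem \ref{main} and Corollary \ref{cor}.

\section{Holomorphic forms on cyclic coverings}

From now on $\rho\in\V_1(M)$ is a totally ramified character of finite order $N$. We write $m_p$ for the multiplicity of a point $p$ of $\A$.

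Let $X$ be the blow-up of $\PP^2$ at all the multiple points, and let $Y_0$ be the normalization of $X$ in the cyclic covering of $M$ defined by $\rho$. Let $Y$ be an equivariant resolution of $Y_0$. We denote by $\Omega(\rho)$ the space of holomorphic $1$-forms on $Y$ which, regarded as multivalued forms on $M$, are multiplied by $\rho_H$ after a turn around $H$. Such forms are closed. Our convention is that they define classes in $H^1(M,\LL_\rho)$. The following fact is well known, see \cite{L2}.

\begin{lem}\label{hodge}
$H^1(M,\LL_\rho)=\Omega(\rho)\oplus\overline{\Omega(\rho^{-1})}$.
\end{lem}

\proof
Let $j:M\to X$ be the inclusion. The sheaf $R^1j_*\LL_\rho$ vanishes on the strict transforms of the lines and on the exceptional curves of the non-resonant points. On the open part of the exceptional curve of a resonant point it is a nontrivial local system of rank one. So it has no global sections, and $H^1(M,\LL_\rho)=H^1(X,j_*\LL_\rho)$. This group is an eigenspace of $H^1(Y_0,\C)$. Since $Y_0$ has quotient singularities, $H^1(Y_0,\C)=H^1(Y,\C)$, and we apply the Hodge decomposition.
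\endproof

Let $0\neq\omega\in\Omega(\rho)$. Near a point of $H=\{y=0\}$ which is not a multiple point, $\omega$ has a unique primitive of the form
\begin{equation}\label{prim}
y^{b_H}\big(\phi(x)+y\phi_1(x)+\cdots\big),\qquad \phi\not\equiv0,
\end{equation}
where $b_H>0$ and $\exp(2\pi ib_H)=\rho_H$. The rational number $b_H$ does not depend on the chosen point. We call it the {\it exponent} of $\omega$ along $H$. It may be larger than $1$.

For a multiple point $p$ we set $b_p=\sum_{H\ni p}b_H$. In affine coordinates $x,y$ centered at $p$, choose linear equations $l_H$ for the lines through $p$, and put
$$Q_p=\prod_{H\ni p}l_H,\qquad U_p=\prod_{H\ni p}l_H^{b_H}.$$

\begin{lem}\label{local}
Near $p$ one has
$$\omega=\omega_p+d(U_pg),\qquad \omega_p=\frac{U_pP}{Q_p}(x\,dy-y\,dx),$$
where $g$ is holomorphic and $P$ is either zero or a homogeneous polynomial of degree $m_p-2-b_p$. In particular, if $\omega_p\ne0$, then $p$ is resonant and $b_p$ is an integer with
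\begin{equation}\label{range}
1\le b_p\le m_p-2.
\end{equation}
Moreover $\omega_p\neq0$ if and only if the class of $\omega$ is nonzero on the complement $M_p$ of $\A$ in a small ball around $p$.
\end{lem}

\proof
The form $\eta=\omega/U_p$ is single-valued near $p$. By \eqref{prim} it has logarithmic poles along the lines away from $p$. The Euler field $E=x\partial_x+y\partial_y$ is tangent to these lines. Hence $Q_p\eta$ and $h=\eta(E)$ are holomorphic away from $p$, and so also at $p$.

Expand $\omega=\sum\omega^{(w)}$ into homogeneous terms of weight $w$, and write $h=\sum_{k\ge0}h_k$. Each term is closed, so $w\,\omega^{(w)}=d\big(\omega^{(w)}(E)\big)$. Now $\omega^{(w)}(E)=U_ph_k$ if $w=b_p+k$ with $k\ge0$, and $\omega^{(w)}(E)=0$ otherwise. So the terms of nonzero weight add up to $d(U_pg)$, with $g=\sum h_k/(b_p+k)$. The term of weight $0$ is annihilated by $E$ because $b_p>0$, and hence has the stated form.

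If $\omega_p=0$, then $\omega$ is exact on $M_p$. Otherwise $\omega_p$ is the pull-back of a nonzero holomorphic form on a compact cyclic covering of the line $\PP^1$ of directions at $p$. Its class is nonzero on the complement of the $m_p$ directions of the lines. Up to homotopy, $M_p$ is the product of this complement with a circle.
\endproof

Let $\Sigma$ be the set of multiple points $p$ for which the restriction map $H^1(M,\LL_\rho)\to H^1(M_p,\LL_\rho)$ is nonzero. We call these points {\it active}. By Lemmas \ref{hodge} and \ref{local} they are resonant. Put
$$G=(\Z/N\Z)^*,\qquad\Phi=\{\sigma\in G~|~\Omega(\rho^\sigma)\ne0\}.$$

\begin{lem}\label{galois}
One has $\Phi\cup(-\Phi)=G$. For each $\sigma\in\Phi$ there is a nonzero form $\omega\in\Omega(\rho^\sigma)$ such that $\omega_p\ne0$ exactly for $p\in\Sigma$.
\end{lem}

\proof
The twisted cohomology groups and the restriction maps are defined over the $N$-th cyclotomic field. So all the conjugates $\rho^\sigma$ lie in $\V_1(M)$ and have the same active points. The first claim now follows from Lemma \ref{hodge}.

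For the second claim a generic form will do, provided that for each $p\in\Sigma$ some $\omega\in\Omega(\rho^\sigma)$ has $\omega_p\ne0$. Suppose that this fails at $p$. Then some $\omega'\in\Omega(\rho^{-\sigma})$ has $\omega'_p\ne0$. Take $0\ne\omega\in\Omega(\rho^\sigma)$. The holomorphic $2$-form $\omega'\wedge\omega$ descends to $\PP^2$, so it is zero. But its term of lowest weight at $p$ is $\omega'_p\wedge d(U_pg_k)$ for some homogeneous $g_k\ne0$. Contraction with $E$ shows that this term is not zero.
\endproof

We fix such a form for each $\sigma\in\Phi$, and we write $b_H(\sigma)$ and $b_p(\sigma)$ for its exponents.

\section{Restriction to a line of the arrangement}

Fix $H\in\A$. Let $\Sigma_H$ be the set of active points on $H$ and $\Delta_H$ the set of the other multiple points on $H$. Put $n_H=|\Sigma_H|$ and $\delta_H=|\Delta_H|$. Let $\NN_H$ be the set of lines $H'\neq H$ which meet $H$ in $\Delta_H$.

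Choose affine coordinates with $H=\{y=0\}$ and with no multiple point at infinity. We identify the points of $H$ with their $x$-coordinates. For $\sigma\in\Phi$, let $\phi_\sigma$ be the multivalued function on $H$ given by \eqref{prim}.

\begin{lem}\label{factor}
Write $b=b_H(\sigma)$. Then
$$\phi_\sigma=u_\sigma(x)\prod_{p\in\Sigma_H}(x-p)^{-b}\prod_{q\in\Delta_H}(x-q)^{b_q(\sigma)-b},$$
where $u_\sigma$ is a nonzero polynomial of degree at most
\begin{equation}\label{z}
z_H(\sigma)=(n_H-1)b_H(\sigma)-\sum_{H'\in\NN_H}b_{H'}(\sigma).
\end{equation}
In particular $z_H(\sigma)\ge0$. At each $p\in\Sigma_H$ one has
\begin{equation}\label{gap}
(x-p)^b\phi_\sigma=\mathrm{const}+O\big((x-p)^{b_p(\sigma)}\big).
\end{equation}
\end{lem}

\proof
Apply Lemma \ref{local} at a multiple point $p\in H$, which we place at the origin. The primitive $U_pg$ contributes $x^{b_p-b}$ times a holomorphic function to $\phi_\sigma$. The form $\omega_p$ has a primitive depending only on $y/x$, which contributes a constant times $x^{-b}$. This gives \eqref{gap} and shows that $u_\sigma$ is an entire function. At infinity $y/x$ is a local equation of $H$, so $\phi_\sigma=O(|x|^{-b})$. This bounds the degree of $u_\sigma$.
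\endproof

Consider the rational function
$$\Lambda_\sigma=\frac{\phi_\sigma'}{b_H(\sigma)\,\phi_\sigma}.$$
A fiber of the map $\sigma\mapsto\Lambda_\sigma$ on $\Phi$ will be called an {\it $H$-class}. Let $\U$ be an $H$-class. By Lemma \ref{factor}, the set $Z$ of zeros of $u_\sigma$ outside $\Delta_H$ is the same for all $\sigma\in\U$. So is the order of each such zero divided by $b_H(\sigma)$. We put
$$\nu=|Z|,\qquad h_p=\max_{\sigma\in\U}b_p(\sigma)\quad(p\in\Sigma_H).$$

\begin{prop}\label{wronski}
(i) If $\sigma$ and $\tau$ lie in different $H$-classes, then
$$\sum_{p\in\Sigma_H}\big(\min(b_p(\sigma),b_p(\tau))-1\big)\le z_H(\sigma)+z_H(\tau)+\delta_H.$$

\noindent (ii) If $\sigma\in\Phi\setminus\U$, then the number of points $p\in\Sigma_H\setminus Z$ with $h_p\ge2$ and $b_p(\sigma)\ge2$ is at most $z_H(\sigma)+\delta_H+\nu$.

\medskip

\noindent (iii) If $n_H\ge\nu+2$, then
$$\sum_{p\in\Sigma_H\setminus Z}(h_p-2)\le2\delta_H+2\nu.$$
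\end{prop}

\proof
Near $p\in\Sigma_H$, the function $(x-p)^{b_H(\sigma)}\phi_\sigma$ is $u_\sigma$ times a unit. So \eqref{gap} gives
\begin{equation}\label{flat}
u_\sigma\cdot\Big(\Lambda_\sigma+\frac1{x-p}\Big)=O\big((x-p)^{b_p(\sigma)-1}\big).
\end{equation}
For (i), consider
$$(\Lambda_\sigma-\Lambda_\tau)\,u_\sigma u_\tau\prod_{q\in\Delta_H}(x-q).$$
This is a nonzero polynomial of degree at most $z_H(\sigma)+z_H(\tau)+\delta_H$. By \eqref{flat} it vanishes at each $p\in\Sigma_H$ to order at least $\min(b_p(\sigma),b_p(\tau))-1$.

Let $\Lambda$ be the common value of $\Lambda_\tau$ for $\tau\in\U$. For $p\in\Sigma_H\setminus Z$, \eqref{flat} gives
$$\Lambda=-\frac1{x-p}+O\big((x-p)^{h_p-1}\big).$$
Claim (ii) follows by counting the zeros of the nonzero polynomial
$$(\Lambda_\sigma-\Lambda)\,u_\sigma\prod_{q\in\Delta_H\cup Z}(x-q).$$

For (iii), take $\tau\in\U$ and $\psi=\phi_\tau^{-1/b_H(\tau)}$. Then $\psi''/\psi=\Lambda^2-\Lambda'$. This rational function is not zero, since otherwise $\psi$ would be linear and $\Lambda$ would have at most one pole. It vanishes at infinity. Its order is at least $h_p-2$ at $p\in\Sigma_H\setminus Z$, at least $-2$ on $\Delta_H\cup Z$, and at least $0$ elsewhere. The orders add up to zero, which gives the claim.
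\endproof

\section{On the number of values of a character}

In this section we prove the following result.

\begin{prop}\label{values}
For every $m$ there is an integer $K$ with the following property. Let $\rho\in\V_1(M)$ be a totally ramified torsion character whose resonant points have multiplicity at most $m$. If the order of $\rho$ exceeds $K$ and is divisible by at most one prime $\le K$, then the set $\{\rho_H~|~H\in\A\}$ has at most $K$ elements.
\end{prop}

\subsection{The general setting}

Suppose that for some $m$ there is a counterexample for each $K=1,2,\dots$, and pass to a nonprincipal ultraproduct. We keep the notation $\A$, $n$, $\rho$, $G$, $\Phi$ for the limit objects. Thus $n$ is infinite, and the $\rho_H$ lie in the ultraproduct $\Gamma$ of the groups of $N$-th roots of unity. By hypothesis, every element of finite order in $\Gamma$ has prime power order. We shall get a contradiction by showing that the $\rho_H$ take finitely many values.

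We give $G$, $\A$ and each $\Sigma_H$ their Loeb probability measures \cite{Lo}, and we use Fubini's theorem for these measures \cite{K}. We write $\st$ for the standard part, $\E_\Theta$ for the mean over a set $\Theta\subset\Phi$ of positive measure, and $\E_p$ for the mean over $p\in\Sigma_H$. By Lemma \ref{galois}, $\Phi$ has measure at least $1/2$.

Since $z_H\ge0$, every line contains an active point. So $b_H\le m$ by \eqref{range}. In statements about measures, $b_H$ and $\zeta^\sigma$ stand for their standard parts. We write $\{b_H\}$ for the fractional part.

The mean of the conjugates of a root of unity of order $e$ is $\mu(e)/\varphi(e)$, which tends to $0$ as $e\to\infty$. Hence the function $\sigma\mapsto\zeta^\sigma$ has mean $0$ on $G$ whenever $\zeta\in\Gamma$ has infinite order. Applying this to the powers of $\zeta$, we see that this function is uniformly distributed on the circle.

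\begin{lem}\label{quarter}
For every line $H$, one has $b_H\notin\Z$ almost everywhere on $\Phi$, and
$$\E_\Phi\{b_H\}\ge\frac14,\qquad n_H\ge\frac n{5m}.$$
\end{lem}

\proof
If $\rho_H$ has infinite order, the first two claims follow from the uniform distribution and the bound on the measure of $\Phi$.

Otherwise $\rho_H$ has order $e=\ell^k>1$ with $\ell$ prime. Then $\{b_H\}$ is the restriction to $\Phi$ of a function on $G$ which is equidistributed on the fractions $a/e\in(0,1)$ with $\ell\nmid a$. The case $e=2$ is clear. For $e>2$ there are $\varphi(e)/2$ such integers $a<e/2$. Their sum is $e\varphi(e)/8$ if $\ell=2$, and $(e\varphi(e)+\ell-1)/8$ if $\ell$ is odd. So the mean of the lower half of the values is at least $1/4$.

The inequality $z_H\ge0$ can be rewritten as $\sum_{p\in\Sigma_H}b_p\ge\sum_{H'\in\A}b_{H'}$. The left side is at most $mn_H$, and the average of the right side over $\Phi$ is at least $n/5$.
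\endproof

It follows that a null set of lines meets any given line $H$ in a null subset of $\Sigma_H$. We put
$$d_H=\st\frac{\delta_H}{n_H},\qquad w_H(\sigma)=\st\Big(\frac1{n_H}\sum_{H'\in\NN_H}b_{H'}(\sigma)\Big).$$
By \eqref{z},
\begin{equation}\label{w}
\st(z_H/n_H)=b_H-w_H\ge0.
\end{equation}

Call a subgroup of $\Gamma$ {\it saturated} if the quotient is torsion free. Any countable subset of $\Gamma$ lies in a countable saturated subgroup. So there is a countable saturated subgroup $\Gamma_0$ for which the measure of $\{H~|~\rho_H\in\Gamma_0\}$ is as large as possible. We say that $H$ is {\it tame} if $\rho_H\in\Gamma_0$, and {\it scattered} otherwise. Our main task is to show that almost all lines are tame.

\begin{lem}\label{equi}
(i) For any countable subgroup $\Gamma_1\subset\Gamma$, almost every scattered line $H$ has $\rho_H\notin\Gamma_1$.

\medskip

\noindent (ii) Let $\Theta\subset\Phi$ have positive measure. For almost every scattered line $H$, the function $\{b_H\}$ on $\Theta$ is uniformly distributed in $[0,1]$.

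\medskip

\noindent (iii) If $H$ is scattered, then almost every $p\in\Sigma_H$ lies on at least two other scattered lines.
\end{lem}

\proof
Claim (i) follows from the maximality of $\Gamma_0$.

The functions $\zeta^\sigma$ and $\xi^\sigma$ are orthogonal on $G$ unless $\zeta/\xi$ has finite order. By Bessel's inequality, $\E_\Theta\zeta^\sigma\ne0$ for only countably many $\zeta$. Let $\Gamma_1$ be a countable saturated subgroup containing them. If $\rho_H\notin\Gamma_1$, then all the nontrivial Fourier coefficients of the distribution of $\{b_H\}$ on $\Theta$ vanish. This proves (ii).

Finally, $\prod_{H'\ni p}\rho_{H'}=1$ at an active point. So $H$ is not the only scattered line through $p$. If there is exactly one other, its value lies in the group generated by $\Gamma_0$ and $\rho_H$. Now (iii) follows from (i).
\endproof

The set $\Theta$ in (ii) is arbitrary. We shall apply (ii) to sets defined by conditions on one exponent $b_H$, in order to control the other lines through almost every point of $\Sigma_H$.

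\subsection{Lines with a large class}

\begin{lem}\label{rigid}
Let $H$ be a scattered line, and let $\U$ be an $H$-class of positive measure. Then the following hold.

\medskip

\noindent (i) $h_p\ge2$ for almost all $p\in\Sigma_H$, and $\E_p(h_p-2)\le2d_H$.

\medskip

\noindent (ii) $\E_\Theta w_H\ge d_H$ for every $\Theta\subset\Phi$ of positive measure.

\medskip

\noindent (iii) Almost every $\sigma\in\Phi$ with $b_H(\sigma)<1$ belongs to $\U$.
\end{lem}

\proof
We first show that $\nu/n$ is infinitesimal. Suppose that $\nu\ge\gamma n$ for a real number $\gamma>0$. Each $u_\sigma$ has degree at most $mn$. So for any $\sigma,\tau\in\U$ there is a point of $Z$ at which both $u_\sigma$ and $u_\tau$ vanish to order at most $3m/\gamma$. The ratio of these two orders is $b_H(\sigma)/b_H(\tau)$. Hence $b_H$ takes finitely many values on $\U$. This is impossible, because $\rho_H$ has infinite order.

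(i) By Lemma \ref{equi}, for almost all $p\in\Sigma_H$ we have $\E_\U b_p\ge\E_\U b_H+1>1$. So $h_p\ge2$. The inequality is Proposition \ref{wronski} (iii), divided by $n_H$.

(ii) We may assume $d_H>0$. For $q\in\Delta_H$, let $\kappa_q$ be the residue at $q$ of the function $\Lambda$ attached to $\U$. For $\sigma\in\U$, the order of $\phi_\sigma$ at $q$ is $\kappa_qb_H(\sigma)$. By Lemma \ref{factor} it exceeds $b_q(\sigma)-b_H(\sigma)$ by a nonnegative integer, and $\sum_q\kappa_q\le n_H$. Also $\sum_q(m_q-1)\le n$. So $\kappa_q$ and $m_q$ are finite for almost all $q\in\Delta_H$. For such a point, $\st\kappa_q>0$ by the first claim of Lemma \ref{quarter}.

Let $\xi_q$ be the product of the $\rho_{H'}$ over the lines $H'\ne H$ through $q$. On $\U$ we have
$$\xi_q^\sigma=\exp\big(2\pi i\,\kappa_qb_H(\sigma)\big).$$
So the pair $(\rho_H^\sigma,\xi_q^\sigma)$ lies on a curve in the $2$-torus with positive probability, and is not uniformly distributed on $G$. Therefore $\rho_H^a\xi_q^{a'}$ has finite order for some integers $(a,a')\ne(0,0)$. Here $a'\neq0$ since $\rho_H$ has infinite order. Also $a\ne0$, since otherwise $\xi_q$ would have finite order and $b_H$ would take finitely many values on $\U$.

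Thus $\xi_q\notin\Gamma_0$, and $\xi_q$ lies in the smallest saturated subgroup containing $\Gamma_0$ and $\rho_H$. The first fact shows that some scattered line $H'\ne H$ passes through $q$. The second fact and Lemma \ref{equi} (i) show that for almost all $q$ there are at least two such lines. Almost all of these lines satisfy $\E_\Theta b_{H'}\ge1/2$, which proves (ii).

(iii) Suppose that $\Theta=\{\sigma\in\Phi\setminus\U~|~b_H(\sigma)<1\}$ has positive measure. Let $\pi_p$ be the probability on $\Theta$ of the event $A_p=\{b_p=1\}$. Average Proposition \ref{wronski} (ii) over $\Theta$. By (i), (ii) and \eqref{w} we get
$$\E_p(1-\pi_p)\le\E_\Theta(b_H-w_H)+d_H\le\E_\Theta b_H.$$
It is therefore enough to show that $\pi_p<1-\E_\Theta b_H$ for almost all $p$.

Apply Lemma \ref{equi} to the sets $\Theta\cap\{b_H<r\}$ with $r$ rational. It shows that almost every $p$ lies on two further lines whose exponents have fractional parts $\theta_1,\theta_2$ with the following property: each is uniformly distributed on $\Theta$ and independent of $b_H$. Since $h_p\ge2$, there is a fourth line through $p$ by \eqref{range}. Hence
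$$\theta_1+\theta_2<1-b_H\quad\text{almost everywhere on }A_p.$$
In particular, up to a null set, $A_p$ is contained in each of the events $\{\theta_i<1-b_H\}$. These events have probability $1-\E_\Theta b_H>0$. If $\pi_p$ were equal to this number, $A_p$ would coincide with both of them up to null sets. Then $\theta_1+\theta_2$ and $1-b_H$ would have the same integral $\E_\Theta(1-b_H)^2$ over $A_p$, contradicting the strict inequality above.
\endproof

\subsection{A double count}

Fix a small real number $\e>0$. The constants in $O(\e)$ below depend only on $m$.

Choose a finite set $V\subset\Gamma_0$ such that the tame lines with $\rho_H\notin V$ have measure less than $\e$. A point on such a line is called {\it bad}. On any scattered line $H$, the bad points have measure $O(\e)$ in $\Sigma_H$.

Divide $\Phi$, up to a null set, into finitely many {\it cells} of positive measure, in such a way that $\{b_H\}$ varies by at most $\e$ on each cell whenever $\rho_H\in V$. This is possible because $\{b_H\}$ depends only on $\rho_H$ and $\sigma$. A bar will denote the average of a quantity over the cells, weighted by their measures.

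Fix a cell $\Theta$. We attach to a scattered line $H$ the following data.

\begin{enumerate}
\item $c_H$ is the essential infimum of $b_H$ on $\Theta$, and $\Theta_H=\Theta\cap\{b_H<c_H+\e\}$.

\item If $c_H\ge1/2$, then $g_H=0$. Otherwise $1-g_H$ is the essential supremum of $b_H$ on $\Theta\cap\{b_H<1\}$, so that $c_H+g_H\le1$.

\item $b_H^*$ is the number in $[c_H,c_H+1)$ which is congruent to $b_H$ modulo $1$.

\item $J_H$ is the indicator function of $\{1-g_H<b_H^*<1\}$, and $\tilde b_H=b_H^*+J_H$.
\end{enumerate}

For a tame line we put $\tilde b_H=b_H^*=\{b_H\}$. In both cases $b_H^*\le\tilde b_H\le b_H$ almost everywhere on $\Theta$. Unlike $b_H$, the two lower bounds depend only on $\{b_H\}$, so Lemma \ref{equi} applies to them. For an active point $p$, let $b_p^*$ and $\tilde b_p$ be the corresponding sums over $H\ni p$. Almost everywhere on $\Theta$ they are positive integers not exceeding $b_p$.

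For a scattered line $H$ and $p\in\Sigma_H$, we set
$$D(H,p)=\E_{\sigma,\tau\in\Theta_H}\min\big(\tilde b_p(\sigma),\tilde b_p(\tau)\big)-1-4c_H-2g_H^2.$$
This function is bounded in terms of $m$. We estimate its average $\overline D$ first point by point, and then line by line. The active points carry the counting measure divided by $n^2$.

\begin{lem}\label{lower}
For almost every active point $p$ which is not bad and lies on $s\ge1$ scattered lines, the sum of $\overline D(H,p)$ over these lines is at least $s/12-O(\e)$.
\end{lem}

\proof
By Lemma \ref{equi} (iii) we may assume $s\ge3$. Let $t=m_p-s$ be the number of tame lines through $p$. For a given cell $\Theta$, let $C$ be the sum of the $c_H$ over the scattered lines through $p$, and let $\beta$ be the sum of the $\E_\Theta\{b_H\}$ over the tame ones. By Lemma \ref{quarter},
\begin{equation}\label{beta}
\overline\beta\ge t/4.
\end{equation}

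Let $H\ni p$ be scattered, and let $H'$ run over the other $s-1$ scattered lines through $p$. By Lemma \ref{equi} (ii) we may assume that the set $\Theta\cap\{b_H^*>c_H+1-\e\}$ has positive measure. We may also assume that each $b_{H'}^*-c_{H'}$ is uniformly distributed in $[0,1]$, both on this set and on $\Theta_H$. Averaging the inequality $b_p^*\le s+t-2$ over the first set gives
\begin{equation}\label{C}
C+\beta\le t+\frac{s-5}2+O(\e).
\end{equation}

Now let $\sigma,\tau\in\Theta_H$ be independent. We claim that
$$\tfrac12\,\E\,|b_p^*(\sigma)-b_p^*(\tau)|\le\lambda_s+O(\e),$$
where $\lambda_3=1/4$ and $\lambda_s=(s-1)/6$ for $s\ge4$. For $s\geq4$ this holds because two independent uniform variables in $[0,1]$ have mean distance $1/3$. For $s=3$, the integer $b_p^*$ is, up to $O(\e)$, a constant plus two uniform variables. So it takes at most two consecutive values outside an event of probability $O(\e)$, and the claim follows.

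We use $\min(a,a')=(a+a'-|a-a'|)/2$ together with
$$\min\big(\tilde b_p(\sigma),\tilde b_p(\tau)\big)\ge\min\big(b^*_p(\sigma),b^*_p(\tau)\big)+\sum_{H'}J_{H'}(\sigma)J_{H'}(\tau).$$
Since $J_{H'}$ has mean $g_{H'}$ on $\Theta_H$, the mean of the left side is at least
$$c_H+\sum_{H'}\Big(c_{H'}+\frac12+g_{H'}^2\Big)+\beta-\lambda_s-O(\e).$$
Sum over the scattered lines $H\ni p$. Each $g_H^2$ occurs $s-1\ge2$ times, so
$$\sum_HD(H,p)\ge(s-4)C+s\Big(\frac{s-3}2+\beta-\lambda_s\Big)-O(\e).$$
It remains to average the main term over the cells.

If $s=3$, this term is $3\beta-C-3/4$. By \eqref{C} it is at least $4\beta-t+1/4-O(\e)$. By \eqref{beta} its average is at least $1/4-O(\e)$.

If $s=4$, it equals $4\beta$. Here \eqref{C} forces $t\ge1$, so its average is at least $1$.

If $s\ge5$, it is at least $s(s-4)/3$.
\endproof

\begin{lem}\label{upper}
For every scattered line $H$, one has $\E_p\overline D(H,p)\le2/27+O(\e)$.
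\end{lem}

\proof
We drop the index $H$ from $c_H$, $g_H$, $d_H$ and $w_H$.

\medskip

\noindent {\bf Case 1.} All $H$-classes have measure zero. Then Proposition \ref{wronski} (i) applies to almost all pairs $\sigma,\tau\in\Theta_H$. By \eqref{w} we have $\E_{\Theta_H}w\le c+\e$, and so
$$\E_pD(H,p)\le2\big(c-\E_{\Theta_H}w\big)+d-4c+O(\e)\le d-4\,\E_{\Theta_H}w+O(\e).$$
Let $w^\circ\le w$ be defined like $w$, with $\{b_{H'}\}$ in place of $b_{H'}$. Apart from a set of lines $H'$ of measure at most $\e$, the means of $\{b_{H'}\}$ on $\Theta_H$ and on $\Theta$ differ by at most $\e$. So $\E_{\Theta_H}w\ge\E_\Theta w^\circ-O(\e)$. Since $|\NN_H|\ge\delta_H$, Lemma \ref{quarter} gives $\E_\Phi w^\circ\ge d/4$. Averaging over the cells, we get $\E_p\overline D(H,p)\le O(\e)$.

\medskip

\noindent {\bf Case 2.} Some $H$-class $\U$ has positive measure. In this case we prove the bound for each cell. Lemma \ref{rigid} (ii), applied to $\Theta_H$, and \eqref{w} give $d\le c+\e$.

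Assume first that $c\ge1/2$, and let $\sigma,\tau\in\Theta_H$. If they lie in different classes, Proposition \ref{wronski} (i) gives
$$\E_p\min(b_p(\sigma),b_p(\tau))-1\le2c+d+O(\e).$$
Almost every other pair lies in a class of positive measure. For such a pair, Lemma \ref{rigid} (i) bounds the same quantity by $1+2d$. Both bounds are at most $4c+O(\e)$, so $\E_pD(H,p)\le O(\e)$.

Assume now that $c<1/2$. By Lemma \ref{rigid} (iii), both $\Theta_H$ and
$$\Theta'=\Theta\cap\{1-g-\e<b_H<1\}$$
are contained in $\U$ up to null sets. The set $\Theta'$ has positive measure by the definition of $g$.

For almost every $p\in\Sigma_H$ which is not bad, the means of $\tilde b_p-\tilde b_H$ on $\Theta_H$ and on $\Theta'$ differ by $O(\e)$. If in addition $h_p=2$, then $\tilde b_p\le2$ almost everywhere on both sets. Hence
$$\E_{\Theta_H}\tilde b_p\le2-(1-g-c)+O(\e).$$
So $\tilde b_p=2$ with probability at most $g+c+O(\e)$ on $\Theta_H$, and
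$$\E_{\sigma,\tau\in\Theta_H}\min\big(\tilde b_p(\sigma),\tilde b_p(\tau)\big)-1\le(g+c)^2+O(\e).$$
At a point with $h_p\ge3$ we bound the same quantity by $1+(h_p-2)$. Let $\theta$ be the measure of the set of such points. By Lemma \ref{rigid} (i),
$$\theta\le\E_p(h_p-2)\le2c+O(\e).$$
Since $g+c\le1$ and $(g+c)^2\le2g^2+2c^2$, we obtain
\begin{align*}
\E_pD(H,p)&\le(1-\theta)(g+c)^2+\theta+2c-4c-2g^2+O(\e)\\
&\le(1-2c)(g+c)^2-2g^2+O(\e)\\
&\le2c^2(1-2c)+O(\e).
\end{align*}
The maximum of $2c^2(1-2c)$ on $[0,1/2]$ is $2/27$.
\endproof

\proof[Proof of Proposition \ref{values}]
Consider the pairs $(H,p)$ with $H$ scattered and $p\in\Sigma_H$, with the counting measure divided by $n^2$. Their total measure $a$ does not depend on $\e$. Integrate $\overline D$ over this set. Lemmas \ref{lower} and \ref{upper} give
$$\frac a{12}-O(\e)\le\frac{2a}{27}+O(\e).$$
Since $2/27<1/12$, we get $a=0$. By Lemma \ref{quarter}, almost all lines are tame.

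Choose a finite set $V\subset\Gamma_0$ such that fewer than $n/(5m)$ lines have $\rho_H\notin V$. By Lemma \ref{quarter} again, {\it every} line $H$ contains an active point at which all the other lines have their values in $V$. So $\rho_H^{-1}$ is a product of fewer than $m$ elements of $V$. Thus the $\rho_H$ take finitely many values, which is the desired contradiction.
\endproof

\section{Construction of the pencil}

Let $l_H$ now denote a homogeneous linear equation of $H$. The next lemma rests on the closedness of holomorphic forms, which is used in a similar way in \cite{B} and \cite{A}.

\begin{lem}\label{twist}
Let $0\ne c\in\Z^{\A}$ satisfy $\sum_{H\ni p}c_H=0$ at every resonant point $p$. Then $\sum_Hc_H=0$. The function $f_c=\prod l_H^{c_H}:M\to\C^*$ satisfies $df_c\wedge\omega=0$ for all $\omega\in\Omega(\rho)\cup\Omega(\rho^{-1})$, and
$$\rho\cdot f_c^*(\T(\C^*))\subset\V_1(M).$$
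\end{lem}

\proof
Let $\omega\neq0$ be such a form. Choose a generic line $L:l=0$, so that $\omega|_L\ne0$, and put $f=l^{-k}\prod l_H^{c_H}$ with $k=\sum c_H$. Let $t\ne0$ be a small rational number with $tk\le0$.

By Lemma \ref{local}, locally on $X$ the form $\omega$ is a monomial times a logarithmic form. The logarithmic poles occur only along the strict transforms of the lines and the exceptional curves of the non-resonant points. The exponents of the monomial along these curves are positive.

The function $f$ has order zero along the remaining exceptional curves, and $f^t$ has a nonnegative exponent along $L$. So $f^t\omega$ has a description of the same kind. It is therefore holomorphic on a smooth projective model of a finite covering of $X$ on which it is single-valued. Hence it is closed, that is, $df\wedge\omega=0$. The residue of $(df/f)\wedge\omega$ along $L$ is $-k\,\omega|_L$, so $k=0$.

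The nonzero holomorphic form $f^t\omega$ now shows that $\rho^{\pm1}\exp(2\pi itc)\in\V_1(M)$ for all small rational $t$. The last claim follows, since $\V_1(M)$ is Zariski closed and stable under complex conjugation.
\endproof

\proof[Proof of Theorem \ref{main}]
Let $K$ be as in Proposition \ref{values}. Consider the subgroups $R\subset\Z^v$, for $v\le K$, which are generated by vectors with entries in $\{0,\dots,m\}$. There are finitely many of them. Choose $N(m)\ge K$ to be at least the order of the torsion subgroup of each quotient $\Z^v/R$.

Under either hypothesis of the theorem, the order of $\rho$ exceeds $N(m)$, and $\rho$ takes $v\le K$ distinct values. To each resonant point we attach the vector in $\Z^v$ which counts the lines of each value through it. Let $R$ be the subgroup generated by these vectors, and put $\HH=\Hom(\Z^v/R,\C^*)$. We embed $\HH$ in $(\C^*)^{\A}$ by giving the same coordinate to lines with the same value. Then $\rho\in\HH$, and $\HH$ has at most $N(m)$ connected components. So its identity component $\HH^0$ has positive dimension. Every nonzero cocharacter $c$ of $\HH^0$ satisfies the hypothesis of Lemma \ref{twist}. This proves (B).

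Assume now that no prime $\le N(m)$ divides the order of $\rho$. Then $\rho\in\HH^0$. Fix a nonzero cocharacter $c$ of $\HH^0$. The Stein factorization of a compactification of $f_c$ gives a surjective morphism $f:M\to S$ with connected generic fiber. Since $M$ is rational, $S$ is a proper open subset of $\PP^1$.

For any other cocharacter $c'$, both $df_c$ and $df_{c'}$ are proportional to the same nonzero form $\omega$. So $f_{c'}$ is the pull-back of a rational function on $S$, and this function has no zeros or poles on $S$. It follows that $\HH^0\subset f^*(\T(S))$. Since $f$ is surjective on fundamental groups, $f^*$ is injective on characters. Thus $\rho=f^*\chi$ for a torsion character $\chi\ne1$ of $S$.

Choose a multivalued function $g$ on $S$ with monodromy $\chi$, a power of which is a unit on $S$. By Lemma \ref{twist}, each $\omega\in\Omega(\rho)$ can be written as $(g\circ f)\,h\,df$ with $h$ a rational function. Since $\omega$ is closed, $h$ is constant on the generic fiber. So $\omega=f^*\alpha$ for a meromorphic form $\alpha$ on $S$ with monodromy $\chi$. A pole of $\alpha$ in $S$ would give a pole of $\omega$ in $M$, so $\alpha$ is holomorphic on $S$. The same argument applies to $\Omega(\rho^{-1})$.

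By Lemma \ref{hodge}, the map
$$f^*:H^1(S,\LL_\chi)\to H^1(M,\LL_\rho)$$
is therefore surjective. It is injective because $f$ is surjective on fundamental groups. If $\PP^1\setminus S$ has $r$ points, we get $\dim H^1(M,\LL_\rho)=r-2>0$. So $S$ has negative Euler characteristic. By \cite{A}, section V, Proposition 1.7, the subtorus $W=f^*(\T(S))$ is then an irreducible component of $\V_1(M)$. It contains $1$ and $\rho$, and has dimension $r-1$. This proves (A).
\endproof

\proof[Proof of Corollary \ref{cor}]
If a component $W$ of $\V_1(M)$ contains both $1$ and $\rho$, then $\dim H^1(M,\LL_\rho)\ge\dim W-1$, see \cite{A} or \cite{D}, section 3. By Theorem \ref{main} (A), the dimension in (i) is therefore the maximum of $\dim W-1$ over such components, and it is zero if there are none. The components through $1$ are determined by the intersection lattice \cite{CS}, \cite{LY}. This proves (i).

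For (ii), decompose $H^1(Y,\C)$ according to the characters $\rho$ of $A$. The trivial character contributes nothing. For $\rho\ne1$, let $M_\rho$ be the complement of the lines with $\rho_H\ne1$. The $\rho$-eigenspace is that of the cyclic covering defined by $\rho$. By Lemma \ref{hodge}, applied to this subarrangement, it equals $H^1(M_\rho,\LL_\rho)$. We conclude by (i).
\endproof

\begin{ex}\label{cohen} (The deleted monomial arrangements)
Let $\ell$ be a prime, and consider the arrangement
$$xy(x^\ell-y^\ell)(x^\ell-z^\ell)(y^\ell-z^\ell)=0.$$
Its points have multiplicity at most $\ell+2$. Let $\zeta$ be a primitive $\ell$-th root of unity. The characters which take the values
$$u^\ell,\quad u^{-\ell},\quad\zeta,\quad\zeta^{-1}u^{-1},\quad u\qquad(u\in\C^*)$$
on the five factors form a component of $\V_1(M)$ not containing $1$, see \cite{C} and \cite{D}, section 6. Take for $u$ a root of unity of large prime order $\ell'$. We get a totally ramified character of order $\ell\ell'$ which lies on no other component. Hence $N(\ell+2)\ge\ell$, so $N(m)$ grows at least linearly with $m$.
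\end{ex}

\begin{rk}\label{open}
Our results leave the following questions open.

\noindent (i) We determine $\dim H^1(M,\LL_\rho)$ only when the order of $\rho$ has no small prime factor. In particular, we say nothing new about the Milnor fiber of a reduced arrangement.

\noindent (ii) If some $\rho_H$ equals $1$, then $H^1(M,\LL_\rho)$ may contain classes which do not extend to the compactified covering. Corollary \ref{cor} does not cover these classes. They have logarithmic poles along unramified lines, for which Lemma \ref{quarter} fails.

\noindent (iii) The proof of Proposition \ref{values} gives no explicit value for $N(m)$. It would be interesting to know whether a bound linear in $m$ holds.
\end{rk}

\end{document}
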